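\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Om}{\Omega}
\newcommand{\lamOm}{\lambda_{\Om}}
\newcommand{\jv}{\langle v\rangle}
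\newcommand{\loc}{\mathrm{loc}}

\title{The Critical Density Estimate for the Vlasov--Poisson System\\
by Plancherel's Theorem:\\
Energy Conservation and Moment Propagation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives an elementary proof that bounded finite-energy weak
solutions of the three-dimensional Vlasov--Poisson system have a density in
$L^2_{t,x}$. The estimate is due to Z.~Wang, who derived it from Serre's
compensated-integrability theorems. Here it follows from Plancherel's
theorem and one explicit test function, by the same computation on $\R^3$
and $\T^3$. We then prove both of Wang's main theorems in full: all such
solutions conserve energy, and velocity moments of every order $k>2$
propagate on the torus. No earlier theorem on moment propagation or global
existence is used.
\end{abstract}

\section{Introduction}

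\subsection{The Vlasov--Poisson system}

Let $\Om$ be $\R^3$ or $\T^3=\R^3/\mathbb Z^3$. A collisionless gas in $\Om$
with Coulomb or Newton interaction is described by a distribution function
$f(t,x,v)\geq0$, $v\in\R^3$, that solves
\begin{equation}\label{eq:VP}
 \begin{aligned}
  &\partial_tf+v\cdot\nabla_xf+E\cdot\nabla_vf=0,\qquad f|_{t=0}=f_0,\\
  &\rho=\int_{\R^3}f\dd v,\qquad E=-\nabla U,\qquad
  -\Delta U=\lamOm\gamma\rho^\circ .
 \end{aligned}
\end{equation}
The force is repulsive if $\gamma=1$ and attractive if $\gamma=-1$. We keep
the normalizations of \cite{Wang}. On $\R^3$, $\lamOm=4\pi$,
$\rho^\circ=\rho$, and $U$ vanishes at infinity. On $\T^3$, $\lamOm=1$,
$\rho^\circ=\rho-\int\rho\dd x$, and $U$ has mean zero. The total energy is
$\Ecal=\Kcal+\Pcal$, with
\[
 \Kcal(t)=\frac12\iint|v|^2f\dd x\dd v,\qquad
 \Pcal(t)=\frac{\gamma}{2\lamOm}\int|E|^2\dd x.
\]
Writing $\jv=(1+|v|^2)^{1/2}$, we define the current and the moments by
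\[
 j=\int vf\dd v,\qquad m_k=\int\jv^kf\dd v,\qquad M_k(t)=\int m_k(t,x)\dd x.
\]
The bounded finite-energy class $\Xcal_T$ consists of the functions
$f\geq0$ for which
\[
 \|f\|_{\Xcal_T}:=\|f\|_{L^\infty((0,T)\times\Om\times\R^3)}
 +\operatorname*{ess\,sup}_{0<t<T}M_2(t)<\infty,
\]
and $f\in\Xcal_\loc$ means that $f\in\Xcal_T$ for all $T>0$.

Smooth compactly supported data give global classical solutions
\cite{BattRein,LP,Pfaffelmoser,Schaeffer}; see \cite{Rein} for a survey.
Lions and Perthame \cite{LP} propagated moments above order three and left
two questions open. One was whether lower moments propagate as well. In the
whole space, the range $k>2$ was treated by Gasser, Jabin and Perthame
\cite{GJP} and by Pallard \cite{Pallard}. On the torus, Pallard reached
$k>14/3$ and Chen and Chen \cite{ChenChen} reached $k>3$. The other question
was whether bounded weak solutions of finite energy conserve that energy.

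Wang \cite{Wang} settled the energy question and the remaining periodic range
$2<k\leq3$ by showing that every weak solution in $\Xcal_T$ satisfies
\begin{equation}\label{eq:critical}
 \rho\in L^2((0,T)\times\Om).
\end{equation}
His proof bounds the determinant of the mass--momentum tensor from below and
applies Serre's compensated-integrability theorems, one for each geometry
\cite{Serre18,Serre19,Serre24}. Those theorems rest on optimal transport and
the Monge--Amp\`ere equation. For $k>3$ he invokes \cite{ChenChen}. The later
proofs of \eqref{eq:critical} known to us have the same foundation. Chong and
You \cite{ChongYou} apply Serre's inequality with a magnetic field, and Wu
\cite{Wu} applies it to weighted tensors; both go on to control moments of
arbitrarily high order. Wang \cite{WangSupport} derives a weighted version
directly from Brenier's theorem and McCann's Jacobian equation.

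\subsection{The averaging mechanism}

We show that \eqref{eq:critical} follows from a linear estimate for free
transport, with $Ef$ treated as a given source. At spatial frequency $\xi$,
we cut the velocity integral that defines $\rho$ at
\[
 |v|=R:=|\xi|^{3/4}.
\]
A velocity $v$ lies beyond the cut only when $|\xi|\leq|v|^{4/3}$. These
frequencies fill a ball of volume $C|v|^4$, so the second moment controls
their contribution in $L^2$. Below the cut we use $L^2$ velocity averaging.
This requires $\jv f$ and $\jv^{-1/3}Ef$ to be square integrable, and both
conditions follow from the $\Xcal_T$ bound.

Averaging in $L^2$ goes back to Golse, Lions, Perthame and Sentis \cite{GLPS}
and, for sources with a velocity derivative, to DiPerna and Lions
\cite{DLVM}. Adding a damping term to both sides of the equation is a
standard way to prove such lemmas; see \cite{BD,PS}. Jeong and Tae \cite{JT}
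have used averaging with a bounded velocity support in the local theory of
\eqref{eq:VP}. What we add is the cut at $|\xi|^{3/4}$, together with a
damping rate that depends on the velocity transverse to $\xi$. The resulting
Lemma~\ref{lem:averaging} replaces both of Serre's theorems, the determinant
bound and the momentum balance.

The steps that follow \eqref{eq:critical} are short. We include them in full,
but their ideas are not new. The energy identity uses the
$L^6$--$L^{6/5}$ pairing of \cite{Wang}. The moment inequality is that of
\cite{LP}. An exponential moment bound based on \eqref{eq:critical} appears
in \cite{ChongYou} for $k\geq3$ on $\R^3$, and our bound on the velocity
support is the one in \cite{Wu}.

\subsection{Main results}

In all statements, $\Om\in\{\R^3,\T^3\}$ and $\gamma\in\{-1,1\}$. The first
contains \cite[Theorem~1.1]{Wang}, which is the case $\Om=\T^3$, $\gamma=1$,
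$k>2$.

\begin{theorem}[Moment propagation]\label{thm:moments}
Let $k\geq2$, and let $0\leq f_0\in L^1\cap L^\infty(\Om\times\R^3)$ have
$M_k(0)<\infty$. Then \eqref{eq:VP} has a global nonnegative renormalized
weak solution $f\in\Xcal_\loc$ that is a limit of classical solutions and
satisfies
\[
 M_k(t)\leq M_k(0)\,e^{C(1+t)}\qquad\text{for all }t\geq0.
\]
The constant $C$ depends only on $k$, $\|f_0\|_\infty$ and $M_2(0)$.
\end{theorem}

The second is \cite[Theorem~1.2]{Wang}.

\begin{theorem}[Universal energy conservation]\label{thm:energy}
Let $f\in\Xcal_\loc$ be any global weak solution of \eqref{eq:VP} whose datum
$0\leq f_0\in L^1\cap L^\infty(\Om\times\R^3)$ has $M_2(0)<\infty$. For the
weakly continuous representative of $f$, the functions $\Kcal$ and $\Pcal$
are locally absolutely continuous on $[0,\infty)$, and $\Ecal(t)=\Ecal(0)$
for all $t\geq0$.
\end{theorem}

We also recover \cite[Corollaries~1.3 and~1.4]{Wang}.

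\begin{corollary}[Existence and regularity]\label{cor:regularity}
The solutions in Theorem~\ref{thm:energy} satisfy, for all $T>0$,
\[
 \rho\in L^2((0,T)\times\Om),\qquad
 E\in C([0,T];L^2(\Om))\cap L^2(0,T;H^1(\Om)).
\]
The solution in Theorem~\ref{thm:moments} conserves energy and lies in
$C([0,\infty);L^p(\Om\times\R^3))$ for $1\leq p<\infty$.
\end{corollary}

\paragraph{Notation and conventions.}
Subscripts on a constant $C$ list the parameters on which it depends. We fix
$\chi\in C_c^\infty(\R^3)$, supported in $\{|v|\leq2\}$, with
$0\leq\chi\leq1$ and $\chi=1$ on $\{|v|\leq1\}$. The spatial Fourier
transform is $\tilde h(\xi)=\int_\Om e^{-i\xi\cdot x}h\dd x$, and
$\hat h(\tau,\xi)$ is the unitary Fourier transform of $\tilde h$ in time.
The measure $\mathrm d\xi$ is $(2\pi)^{-3}$ times Lebesgue measure when
$\Om=\R^3$, and counting measure on $2\pi\mathbb Z^3$ when $\Om=\T^3$. In both
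cases $\{|\xi|\leq r\}$ has measure at most $Cr^3$ for $r\geq1$.

Section~\ref{sec:prelim} collects standard facts; its second half serves
only to construct the solution in Theorem~\ref{thm:moments}.
Section~\ref{sec:density} contains the new argument.
Sections~\ref{sec:moments} and~\ref{sec:energy} treat moments and energy.

\section{Preliminaries}\label{sec:prelim}

\subsection{Weak solutions and finite-energy estimates}

Suppose $0\leq f\leq A$ and $0\leq\ell<k$. Splitting the velocity integral at
$\jv=r$ gives $m_\ell\leq CAr^{\ell+3}+r^{\ell-k}m_k$. The choice
$r=m_k^{1/(k+3)}$ yields the usual interpolation inequality
\begin{equation}\label{eq:interpolation}
 \|m_\ell\|_{(k+3)/(\ell+3)}\leq C_AM_k^{(\ell+3)/(k+3)}.
\end{equation}

In both geometries $E=K*\rho$ with $|K(x)|\leq C|x|^{-2}$, where $|x|$ is the
distance to the origin in $\Om$. The Hardy--Littlewood--Sobolev inequality
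therefore gives
\begin{equation}\label{eq:HLS}
 \|E\|_q\leq C_p\|\rho\|_p,\qquad \frac1q=\frac1p-\frac13,\quad 1<p<3.
\end{equation}
Splitting the convolution at distance $r$ gives
$|E|\leq C(r\|\rho\|_\infty+r^{-1/2}\|\rho\|_2)$, and so
\begin{equation}\label{eq:Einfty}
 \|E\|_\infty\leq C\|\rho\|_2^{2/3}\|\rho\|_\infty^{1/3}.
\end{equation}
If $\|f\|_\infty+M_2\leq A$, then \eqref{eq:interpolation} with $k=2$ and
\eqref{eq:HLS} with $p=6/5$ and $p=5/3$ show that
\begin{equation}\label{eq:basic}
 \|\rho\|_{L^1\cap L^{5/3}}+\|m_1\|_{L^1\cap L^{5/4}}
 +\|E\|_{L^2\cap L^{15/4}}\leq C_A.
\end{equation}

\begin{definition}\label{def:weak}
We call $f\in\Xcal_T$ a weak solution on $[0,T]$ if, with $E=K*\rho$,
\[
 \int_0^T\!\!\iint f\,(\partial_t\varphi+v\cdot\nabla_x\varphi
 +E\cdot\nabla_v\varphi)\dd x\dd v\dd t+\iint f_0\,\varphi(0)\dd x\dd v=0
\]
for all $\varphi\in C_c^\infty([0,T)\times\Om\times\R^3)$. It is renormalized
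if the same identity, with the same field, holds for $\beta(f)$ and
$\beta(f_0)$ whenever $\beta\in C^1([0,\infty))$ has bounded derivative and
$\beta(0)=0$. A global solution is one that is a solution on every $[0,T]$.
\end{definition}

By \eqref{eq:basic}, the pairing of a weak solution with any
$\varphi\in C_c^\infty(\Om\times\R^3)$ has a bounded time derivative. After a
change on a null set of times, $t\mapsto f(t)$ is thus weak-$*$ continuous
from $[0,T]$ to $L^\infty$, and
\begin{equation}\label{eq:weak}
 \iint\varphi f(t)\dd x\dd v-\iint\varphi f_0\dd x\dd v
 =\int_0^t\!\!\iint f\,(v\cdot\nabla_x\varphi+E\cdot\nabla_v\varphi)
 \dd x\dd v\dd s
\end{equation}
for every $t\in[0,T]$. We always use this representative. By lower
semicontinuity, it satisfies $\|f(t)\|_\infty+M_2(t)\leq\|f\|_{\Xcal_T}$ at
every time.

\begin{lemma}[Admissible test functions]\label{lem:test}
Let $f\in\Xcal_T$ be a weak solution, let $\ell\in\{0,1\}$, and assume
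$|E|m_\ell\in L^1((0,T)\times\Om)$. Then \eqref{eq:weak} holds for every
smooth $\varphi$ with $|\varphi|\leq C\jv^{\ell+1}$ and
$|\nabla_{x,v}\varphi|\leq C\jv^{\ell}$. For $\ell=0$ the assumption always
holds; in particular, mass is conserved.
\end{lemma}

\begin{proof}
Insert $\varphi\,\chi(v/R)\chi(x/L)$ in \eqref{eq:weak}, with $R,L\geq1$ and
with the last factor omitted on the torus. The term in which $\chi(x/L)$ is
differentiated is $O(R/L)$. Since $|\nabla_v[\chi(v/R)]|\leq C/\jv$, all
other integrands are dominated by $C(\jv^2+|E|\jv^\ell)f$. Let $L\to\infty$
and then $R\to\infty$. Finally,
$\|\rho E\|_1\leq\|\rho\|_{15/11}\|E\|_{15/4}$ is bounded by
\eqref{eq:basic}, and $\varphi=1$ gives conservation of mass.
\end{proof}

\subsection{Approximation and compactness}

The construction of solutions relies on two classical results.

\smallskip
\noindent\emph{Local existence} (\cite[Theorem~1.1]{Rein}; see
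\cite{BattRein} for the torus). A datum
$0\leq f_0\in C_c^\infty(\Om\times\R^3)$ generates a $C^1$ solution on a
maximal interval $[0,T_*)$, with compact support locally uniformly in time.
The solution is constant along the characteristics $\dot X=V$,
$\dot V=E(t,X)$, and it conserves mass and energy. If $T_*<\infty$, its
velocity support is unbounded on $[0,T_*)$. The sign of $\gamma$ plays no
role in this local theory.

\smallskip
\noindent\emph{The commutator lemma} (\cite[Theorem~II.1]{DL}). Let
$b\in L^1(0,T;W^{1,1}_\loc(\R^N))$ be divergence free, and let
$u\in L^\infty$ solve $\partial_tu+b\cdot\nabla u=0$ in distributions. Then
the mollifications $u_\varepsilon$ of $u$ in $\R^N$ satisfy
$\partial_tu_\varepsilon+b\cdot\nabla u_\varepsilon=r_\varepsilon$, where
$r_\varepsilon\to0$ in $L^1(0,T;L^1_\loc)$.

\begin{proposition}[Compactness]\label{prop:compactness}
Let $f_n\geq0$ be global classical solutions with $f_n(0)\to f_0$ in $L^1$
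and $\sup_{n,T}\|f_n\|_{\Xcal_T}<\infty$. Then there is a global renormalized
weak solution $f\in\Xcal_\loc$ with datum $f_0$ such that, along a
subsequence, $f_n(t)\to f(t)$ weak-$*$ in $L^\infty$ for every $t\geq0$.
Moreover, $f\in C([0,\infty);L^p)$ for $1\leq p<\infty$.
\end{proposition}

\begin{proof}
Extract a weak-$*$ limit $f\in\Xcal_\loc$ in $L^\infty_{t,x,v}$. The bound on
$M_2$ controls large velocities, so $\rho_n\to\rho$ in distributions. By
\eqref{eq:basic} and \eqref{eq:HLS}, $\rho_n\rightharpoonup\rho$ in
$L^{5/3}_{t,x}$ and $E_n\rightharpoonup E=K*\rho$ in $L^{5/3}_tL^{15/4}_x$ on
bounded time intervals. Since $\partial_tE_n=-K*\diver j_n$, the
Calder\'on--Zygmund inequality and \eqref{eq:basic} bound $\nabla_{t,x}E_n$ in
$L^\infty_tL^{5/4}_x$. By Rellich's theorem, $E_n\to E$ strongly in
$L^1_\loc([0,\infty)\times\Om)$. We may therefore pass to the limit in
Definition~\ref{def:weak} and in the right-hand side of \eqref{eq:weak}. Thus
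$f$ is a weak solution, and $f_n(t)\to f(t)$ weak-$*$ for every $t$.

The commutator lemma applies to $f$ and $b=(v,E)$, extended periodically if
$\Om=\T^3$. Letting $\varepsilon\to0$ in the chain rule for
$\beta(f_\varepsilon)$ shows that $f$ is renormalized. For
$w=f_\varepsilon-f_{\varepsilon'}$ and $0\leq\zeta\in C_c^\infty(\R^6)$, the
chain rule also gives
\[
 \sup_{t\leq T}\iint\zeta|w(t)|\leq\iint\zeta|w(0)|
 +\int_0^T\!\!\iint\bigl(|b\cdot\nabla\zeta||w|
 +\zeta|r_\varepsilon-r_{\varepsilon'}|\bigr)\longrightarrow0
\]
as $\varepsilon,\varepsilon'\to0$. Hence $f\in C([0,T];L^1_\loc)$. As $f$ is
nonnegative and has constant mass, it is continuous in $L^1$. As it is
bounded, it is then continuous in every $L^p$ with $p<\infty$.
\end{proof}

\section{The critical density estimate}\label{sec:density}

\subsection{A weighted averaging lemma}

\begin{lemma}\label{lem:averaging}
Suppose that
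\[
 \partial_tg+v\cdot\nabla_xg=S+\diver_vG
\]
in distributions on $\R\times\Om\times\R^3$. Then
\begin{equation}\label{eq:averaging}
 \Bigl\|\int g\dd v\Bigr\|_{L^2_{t,x}}
 \leq C\Bigl(\|\jv^2g\|_{L^2_tL^1_{x,v}}+\|\jv g\|_{L^2}+\|\jv S\|_{L^2}
 +\|\jv^{-1/3}G\|_{L^2}\Bigr)
\end{equation}
whenever the right-hand side is finite. The last three norms are taken in
$(t,x,v)$.
\end{lemma}

\begin{proof}
Put $R=|\xi|^{3/4}$. Let $\chi_\xi(v)=\chi(v/R)$ if $|\xi|\geq1$, and
$\chi_\xi=0$ if $|\xi|<1$. We split
\[
 \int\tilde g\dd v=a+b,\qquad
 a=\int\chi_\xi\,\tilde g\dd v,\qquad b=\int(1-\chi_\xi)\,\tilde g\dd v.
\]
By Plancherel's theorem, it suffices to bound $a$ and $b$ in
$L^2(\mathrm dt\dd\xi)$.

\emph{Step 1: large velocities.}
Where $\chi_\xi(v)\neq1$ we have $|\xi|\leq\jv^{4/3}$. Since
$|\tilde g|\leq\int|g|\dd x$, Minkowski's inequality gives
\[
 \|b(t)\|_{L^2_\xi}
 \leq\iint\bigl\|\one_{\{|\xi|\leq\jv^{4/3}\}}\bigr\|_{L^2_\xi}\,|g|\dd x\dd v
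 \leq C\iint\jv^2|g|\dd x\dd v.
\]
This accounts for the first term in \eqref{eq:averaging}.

\emph{Step 2: small velocities.}
For almost every $(\tau,\xi)$, the identity
$i(\tau+\xi\cdot v)\hat g=\hat S+\diver_v\hat G$ holds in
$\mathcal D'(\R^3_v)$. Fix such a pair with $|\xi|\geq1$. Write $v=(v_1,v')$,
where $v_1=v\cdot\xi/|\xi|$ and $v'\in\R^2$ is the component orthogonal to
$\xi$. Set
\[
 \delta=\Bigl(\frac{\langle v'\rangle}{R}\Bigr)^{1/2},\qquad
 D=\delta+i\Bigl(v_1+\frac{\tau}{|\xi|}\Bigr).
\]
The equation becomes
$D\hat g=\delta\hat g+|\xi|^{-1}(\hat S+\diver_v\hat G)$. Testing it with
$\chi_\xi/D\in C_c^\infty(\R^3)$, we find
\begin{equation}\label{eq:representation}
 \hat a=\int\frac{\chi_\xi}{D}\Bigl(\delta\hat g+\frac{\hat S}{|\xi|}\Bigr)\dd v
 -\frac1{|\xi|}\int\nabla_v\Bigl(\frac{\chi_\xi}{D}\Bigr)\cdot\hat G\dd v.
\end{equation}
On $\{|v|\leq2R\}$ we have $|\xi|^{-1}\leq\delta\leq2$, $|D|\geq\delta$ and
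$|\nabla_vD|\leq2$, so that $|\nabla_v(\chi_\xi/D)|\leq C/(\delta|D|)$. On the
same set,
\[
 \delta^2\leq\frac{\jv}{R},\qquad
 \frac1{|\xi|}=R^{-4/3}\leq\frac{C\jv^{-1/3}}{R}.
\]
With $H=\jv(|\hat g|+|\hat S|)+\jv^{-1/3}|\hat G|$, identity
\eqref{eq:representation} therefore gives
\[
 |\hat a|
 \leq C\int_{|v|\leq2R}
 \frac{\delta^2(|\hat g|+|\hat S|)+|\xi|^{-1}|\hat G|}{\delta|D|}\dd v
 \leq\frac CR\int_{|v|\leq2R}\frac{H}{\delta|D|}\dd v.
\]
Because $\delta$ does not depend on $v_1$, we have
$\int_\R|D|^{-2}\dd v_1=\pi/\delta$. Hence
\[
 \int_{|v|\leq2R}\frac{\mathrm dv}{\delta^2|D|^2}
 \leq\pi\int_{|v'|\leq2R}\frac{\mathrm dv'}{\delta^3}
 \leq\pi R^{3/2}\int_{|v'|\leq2R}\frac{\mathrm dv'}{|v'|^{3/2}}=CR^2.
\]
By the Cauchy--Schwarz inequality, $|\hat a|^2\leq C\int H^2\dd v$.
Integrating in $(\tau,\xi)$ and using Plancherel's theorem, we obtain the
last three terms in \eqref{eq:averaging}.
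\end{proof}

\begin{remark}[The choice of damping]
With $\delta=1$, the estimate of the term containing $\hat g$ would involve
$\int_{|v'|\leq2R}\langle v'\rangle^{-2}\dd v'$, which grows like $\log R$.
Letting $\delta$ depend on $v'$ removes this logarithm.
\end{remark}

\subsection{The universal critical density estimate}

\begin{theorem}[Critical density estimate]\label{thm:density}
If $f$ is a weak solution on $[0,T]$ and $\|f\|_{\Xcal_T}\leq A$, then
\[
 \int_0^T\!\!\int_\Om\rho^2\dd x\dd t\leq C_A(1+T).
\]
\end{theorem}

\begin{proof}
Extend $f$ by free transport, as $f_0(x-tv,v)$ for $t<0$ and as
$f(T,x-(t-T)v,v)$ for $t>T$, and set $E=0$ at these times. The extension is
weakly continuous at $0$ and $T$, so it solves
$\partial_tf+v\cdot\nabla_xf=-\diver_v(Ef)$ on $\R\times\Om\times\R^3$. It
satisfies $0\leq f\leq A$ and $M_2\leq A$ at all times.

Take $\eta\in C_c^\infty((-1,T+1))$ with $0\leq\eta\leq1$, $|\eta'|\leq2$ and
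$\eta=1$ on $[0,T]$. We apply Lemma~\ref{lem:averaging} to
\[
 g=\eta f,\qquad S=\eta'f,\qquad G=-\eta Ef.
\]
Since $f^2\leq Af$, the squares of the first three norms on the right of
\eqref{eq:averaging} are at most $4A^2(T+2)$. For the fourth, split the
velocity integral at $|v|=|E|^{3/4}$. Beyond this radius
$|E|^2\leq\jv^{8/3}$, and so
\[
 \int\jv^{-2/3}|E|^2f^2\dd v
 \leq A^2|E|^2\int_{|v|\leq|E|^{3/4}}|v|^{-2/3}\dd v+Am_2
 =CA^2|E|^{15/4}+Am_2.
\]
By \eqref{eq:basic}, the integral of the right-hand side over
$(0,T)\times\Om$ is at most $C_AT$.
\end{proof}

\section{Moment propagation}\label{sec:moments}

\subsection{A common estimate for all orders}

\begin{proposition}[Classical solutions]\label{prop:classical}
Let $0\leq f_0\in C_c^\infty(\Om\times\R^3)$ with
$\|f_0\|_\infty+M_2(0)\leq A$. Then the classical solution is global, and for
all $t\geq0$ and $k\geq2$,
\[
 M_2(t)\leq C_A,\qquad M_k(t)\leq M_k(0)\,e^{C_{k,A}(1+t)}.
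\]
\end{proposition}

\begin{proof}
We may assume $f_0\neq0$. On $[0,T_*)$ we have $0\leq f\leq A$ and
$\|\rho\|_1\leq A$.

\emph{Step 1: the second moment.}
By \eqref{eq:HLS}, H\"older's inequality and \eqref{eq:interpolation},
\[
 |\Pcal|\leq C\|\rho\|_{6/5}^2
 \leq C\|\rho\|_1^{7/6}\|\rho\|_{5/3}^{5/6}\leq C_AM_2^{1/2}.
\]
Conservation of mass and energy gives
$M_2(t)=M_2(0)+2\Pcal(0)-2\Pcal(t)\leq C_A(1+M_2(t)^{1/2})$. Hence
$M_2(t)\leq C_A$, and Theorem~\ref{thm:density} yields
\begin{equation}\label{eq:coefficient}
 \int_0^t\|\rho(s)\|_2^{2/3}\dd s
 \leq\int_0^t\bigl(1+\|\rho(s)\|_2^2\bigr)\dd s\leq C_A(1+t),
 \qquad t<T_*.
\end{equation}

\emph{Step 2: global existence.}
Let $Q(t)=\sup\{|v|:(x,v)\in\supp f(s),\ 0\leq s\leq t\}$. Then
$\|\rho(t)\|_\infty\leq CAQ(t)^3$. Following the characteristics and using
\eqref{eq:Einfty}, we get
\[
 Q(t)\leq Q(0)+\int_0^t\|E(s)\|_\infty\dd s
 \leq Q(0)+C_A\int_0^t\|\rho(s)\|_2^{2/3}Q(s)\dd s.
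\]
By Gr\"onwall's lemma and \eqref{eq:coefficient},
$Q(t)\leq Q(0)e^{C_A(1+t)}$. Therefore $T_*=\infty$.

\emph{Step 3: higher moments.}
Define $p\in(1,3)$ by
\[
 \frac1p=\frac13+\frac1{k+3}=\frac23\cdot\frac12+\frac13\cdot\frac3{k+3}.
\]
Then \eqref{eq:HLS}, H\"older's inequality and \eqref{eq:interpolation} give
\[
 \|E\|_{k+3}\leq C_k\|\rho\|_p
 \leq C_k\|\rho\|_2^{2/3}\|\rho\|_{(k+3)/3}^{1/3}
 \leq C_{k,A}\|\rho\|_2^{2/3}M_k^{1/(k+3)}.
\]
Using \eqref{eq:interpolation} again, now with $\ell=k-1$, we obtain
\[
 M_k'\leq k\int|E|m_{k-1}\dd x
 \leq k\|E\|_{k+3}\|m_{k-1}\|_{(k+3)/(k+2)}
 \leq C_{k,A}\|\rho\|_2^{2/3}M_k.
\]
Gr\"onwall's lemma and \eqref{eq:coefficient} finish the proof.
\end{proof}

\subsection{Passage to weak solutions}

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
By truncating and mollifying $f_0$, choose
$f_{0,n}\in C_c^\infty(\Om\times\R^3)$ with
\[
 0\leq f_{0,n}\leq\|f_0\|_\infty,\qquad
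 \iint\jv^k|f_{0,n}-f_0|\dd x\dd v\leq\frac1n.
\]
Proposition~\ref{prop:classical} applies to each $f_{0,n}$ with
$A=\|f_0\|_\infty+M_2(0)+1$. The resulting global solutions $f_n$ satisfy the
hypotheses of Proposition~\ref{prop:compactness}. Let $f$ be the limit given
there. Moments are lower semicontinuous under weak-$*$ convergence of
nonnegative functions, so for every $t\geq0$,
\[
 M_k(t)\leq\liminf_{n\to\infty}\iint\jv^kf_n(t)\dd x\dd v
 \leq M_k(0)\,e^{C_{k,A}(1+t)}.\qedhere
\]
\end{proof}

\section{Energy conservation}\label{sec:energy}

\subsection{The universal energy identity}

\begin{proposition}[Energy balances]\label{prop:balances}
Let $f\in\Xcal_T$ be a weak solution. Then
$E\in C([0,T];L^2)\cap L^2(0,T;H^1)$, $E\cdot j\in L^1((0,T)\times\Om)$, and
for every $t\in[0,T]$,
\begin{equation}\label{eq:balances}
 \Kcal(t)-\Kcal(0)=\int_0^t\!\!\int_\Om E\cdot j\dd x\dd s=\Pcal(0)-\Pcal(t).
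\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: kinetic energy.}
By \eqref{eq:HLS} and \eqref{eq:basic},
\[
 \int|E|m_1\dd x\leq\|E\|_6\|m_1\|_{6/5}\leq C_{\|f\|_{\Xcal_T}}\|\rho\|_2,
\]
which is integrable on $(0,T)$ by Theorem~\ref{thm:density}. Thus
$E\cdot j\in L^1$, and Lemma~\ref{lem:test} with $\ell=1$ allows
$\varphi=|v|^2/2$ in \eqref{eq:weak}. This is the first equality in
\eqref{eq:balances}.

\emph{Step 2: potential energy.}
For $\xi\neq0$ we have $\tilde E=-i\lamOm\gamma\,\xi|\xi|^{-2}\tilde\rho$, and
on the torus the zero mode of $E$ vanishes. Hence
$\|\nabla E\|_2\leq\lamOm\|\rho\|_2$, and $E\in L^2(0,T;H^1)$.
Lemma~\ref{lem:test} with $\varphi=e^{-i\xi\cdot x}$ shows that
$\tilde\rho(\cdot,\xi)$ is Lipschitz on $[0,T]$, with derivative
$-i\xi\cdot\tilde\jmath$. Consequently,
\begin{equation}\label{eq:mode}
 \frac{\gamma}{2\lamOm}\bigl(|\tilde E(t,\xi)|^2-|\tilde E(0,\xi)|^2\bigr)
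 =-\operatorname{Re}\int_0^t\tilde\jmath(s,\xi)\cdot
 \overline{\tilde E(s,\xi)}\dd s.
\end{equation}
The Sobolev embedding $L^{6/5}\subset H^{-1}$ gives
\[
 \int_0^T\!\!\int|\tilde\jmath|\,|\tilde E|\dd\xi\dd s
 \leq C\int_0^T\|j\|_{6/5}\|E\|_{H^1}\dd s<\infty.
\]
We may therefore integrate \eqref{eq:mode} in $\xi$. Fubini's theorem and
Parseval's identity yield the second equality in \eqref{eq:balances}.
Identity \eqref{eq:mode} also shows that
$\sup_{t\leq T}|\tilde E(t,\xi)|^2$ is integrable in $\xi$. Since each
$\tilde E(\cdot,\xi)$ is continuous, dominated convergence gives
$E\in C([0,T];L^2)$.
\end{proof}

\subsection{Proofs of the remaining results}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
By \eqref{eq:balances}, $\Kcal$ and $\Pcal$ are absolutely continuous on each
interval $[0,T]$, and their sum is constant. Since $f(0)=f_0$, this constant
is the energy of the initial datum.
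\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:regularity}]
The regularity of $\rho$ and $E$ is given by Theorem~\ref{thm:density} and
Proposition~\ref{prop:balances}. The solution in Theorem~\ref{thm:moments}
lies in $\Xcal_\loc$, so Theorem~\ref{thm:energy} applies to it. Its
continuity in $L^p$ is part of Proposition~\ref{prop:compactness}.
\end{proof}

\end{document}
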